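\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\def\d{\delta}
\def\D{\Delta}
\def\s{\sigma}
\def\e{\epsilon}
\def\Om{\Omega}
\def\Up{\Upsilon}
\def\NN{{\mathbb N_0}}
\def\Fp{{\mathbb F_p}}
\def\Ld{{\mathcal L}_\D}
\def\Ldd{{\mathcal L}_{\D,\s}}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\im}{im}

\title{The theories DCF$_{p,m}$A and SDCF$_{p,m,\epsilon}$A exist}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that fields of characteristic $p>0$ with $m$ commuting derivations and a differential automorphism have a model-companion, DCF$_{p,m}$A. The same holds relative to separable extensions, for every prescribed differential degree of imperfection $\e$, finite or infinite. This answers two questions of Ino and Le\'on S\'anchez, who treated $m=1$ and $\e=0$. The number of automorphisms cannot be increased: with two or more there is no model-companion unless $m=\e=0$, in contrast with characteristic zero.
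\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We study generic automorphisms of fields of characteristic $p>0$ with finitely many commuting derivations. As in Chatzidakis-Pillay \cite{CP}, for a model-complete theory $T$ we write $TA$ for the model-companion, if there is one, of the theory of models of $T$ with an automorphism. The theories $T$ that interest us are Pierce's DCF$_{p,m}$ \cite{Pi}, the theory SDCF$^\ell_{p,\e}$ of separably differentially closed fields \cite{IL1}, and their common generalisation.

\smallskip

The earlier results on fields with derivations and automorphisms commuting with them are the following.
\begin{enumerate}
\item[(i)] In characteristic zero, DCF$_{0,m}$A exists; see \cite{Bu} for $m=1$ and \cite{LS} in general. There is still a model-companion for any finite number of differential automorphisms, provided no relations are imposed between them \cite{LM}.
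\item[(ii)] Without derivations, $TA$ exists for algebraically closed fields \cite{CH,Mac} and for separably closed fields of any degree of imperfection \cite{Ch}.
\item[(iii)] For one derivation and $p>0$, Ino and Le\'on S\'anchez proved that DCF$_p$A exists \cite{IL2}.
\end{enumerate}
Two questions are left open in \cite{IL2}: whether DCF$_{p,m}$A exists, and whether SDCF$^\ell_{p,\e}$A exists. A positive answer to the first is also part of what Dobrowolski and Le\'on S\'anchez expect in \cite{DL}. We answer both, and determine how much of (i) survives in positive characteristic.

\smallskip

Let $K$ be a field of characteristic $p$ with $m$ commuting derivations and field of constants $C_K$. Its \emph{differential degree of imperfection} $\e(K)\in\NN\cup\{\infty\}$ is given by $[C_K:K^p]=p^{\e(K)}$. Let $T^n_{m,\e}$ be the theory of such fields with $\e(K)=\e$, equipped with $n$ automorphisms that commute with the derivations (but not necessarily with each other). We use a language in which the extensions are the separable ones; for $\e=0$ every differential extension is separable.

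\begin{theorem}\label{main}
Let $p$ be a prime, $m,n\in\NN$ and $\e\in\NN\cup\{\infty\}$. Then $T^n_{m,\e}$ has a model-companion if and only if $n\leq 1$ or $m=\e=0$. In particular, {\rm DCF}$_{p,m}${\rm A} exists for every $m$, and {\rm SDCF}$^\ell_{p,\e}${\rm A} exists for every $\e$.
\end{theorem}

The difficulty for $n=1$ is that a partial differential isomorphism need not extend to an automorphism of any larger differential field \cite[Example 2.10]{IL2}. This is caused by inseparability, which can occur both for $\s$ and for $\s^{-1}$. We measure it by kernels of maps between modules of K\"ahler differentials. These modules are usually infinite-dimensional, but the kernels lie in the span of the differentials of constants, and this makes them finite-dimensional. The outcome is a condition on finitely many $\s$-transforms, which we call transversality. It guarantees a realisation, every separable solution satisfies it, and it is preserved under specialisation of the parameters. It plays the role of the conditions on separating transcendence bases that Chatzidakis introduced in \cite[Lemmas 2.4 and 2.5]{Ch} and that are also used in \cite{IL2}. Our proof does not rely on the main theorems of those papers.

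\smallskip

Section 2 collects preliminaries and shows how to control $\e$ in the presence of automorphisms. Section 3 contains two finiteness results. In Section 4 we introduce transversal kernels and realise them, and in Section 5 we specialise them. The model-companion is obtained in Section 6, where we also show that its completions are simple. Section 7 treats $n\geq 2$.

\smallskip

We do not prove that our axiom scheme is recursive, and we do not consider the more general operators of \cite{DL}. Both would be natural next steps.

\medskip

\noindent{\bf Conventions.} All rings have characteristic $p>0$ and, apart from rings of operators, are commutative. Tuples are finite. We fix $\D=\{\d_1,\dots,\d_m\}$. A $\D$-ring is a ring with $m$ commuting derivations, and $R\{a\}$ and $K\langle a\rangle$ denote the $\D$-ring and the $\D$-field generated by $a$. A \emph{$\D\s$-field} is a $\D$-field with an automorphism $\s$ commuting with $\D$. An element \emph{dies} in a module if its image there under the natural map is zero.

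\section{Preliminaries on differentials and constants}

For ring maps $K\to B\to L$ we write $\Om^L_{B/K}=L\otimes_B\Om_{B/K}$, and we omit $K$ when $K=\Fp$. For a field extension $L/B$ we put
$$\Up_{L/B}=\ker(\Om^L_B\to\Om_L).$$
A family in $L$ is \emph{$p$-independent over $B$} if its $p$-monomials are linearly independent over $BL^p$. For $B=\Fp$ we just say $p$-independent.

\begin{fact}\label{facts}\cite[\S26]{Mat}
Let $L/B$ be a field extension.
\begin{enumerate}
\item A family in $L$ is $p$-independent over $B$ if and only if its differentials are linearly independent in $\Om_{L/B}$.
\item $L/B$ is separable if and only if $\Up_{L/B}=0$. In that case every derivation $B\to L$ extends to $L$.
\item (Cartier) If $L/B$ is finitely generated, $\dim\Om_{L/B}=\trdeg_BL+\dim\Up_{L/B}$.
\end{enumerate}
\end{fact}

If $B\subseteq L'\subseteq L$, then $L\otimes_{L'}\Up_{L'/B}\subseteq\Up_{L/B}$. If $K\subseteq B$ and $L/K$ is separable, then $\Om^L_K$ injects into both $\Om_B^L$ and $\Om_L$, and passing to the quotients gives
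\begin{equation}\label{rel}
\Up_{L/B}\cong\ker(\Om^L_{B/K}\to\Om_{L/K}).
\end{equation}

The next lemma will be used to glue derivations.

\begin{lemma}\label{MV}
Let $F=BC$ be a compositum of separable extensions $B,C$ of $K$, and let $A$ be a field with $K\subseteq A\subseteq B\cap C$. Consider
$$\Om^F_{A/K}\xrightarrow{\ \mu\ }\Om^F_{B/K}\oplus\Om^F_{C/K}\xrightarrow{\ \nu\ }\Om_{F/K},$$
where $\mu(v)=(v,-v)$ and the surjection $\nu$ is the sum of the natural maps.
\begin{enumerate}
\item If $B$ and $C$ are linearly disjoint over $A$ and $F/K$ is separable, then $\mu$ is injective.
\item Suppose $B$ and $C$ are algebraically independent over $A$, the field $A$ is purely transcendental over a finitely generated extension of $K$, and $\mu$ is injective. Then $F/K$ is separable and $\ker\nu=\im\mu$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose first that all the fields are finitely generated over $K$. In both cases
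$$\trdeg_KF=\dim\Om_{B/K}+\dim\Om_{C/K}-\dim\Om_{A/K}.$$
In (1) we have $F=\Frac(B\otimes_AC)$, so $K$-derivations $B\to F$ and $C\to F$ that agree on $A$ have a common extension to $F$. Thus $\ker\nu=\im\mu$, and $\mu$ is injective by counting dimensions. In (2) the cokernel of $\mu$ has dimension $\trdeg_KF$, and it maps onto $\Om_{F/K}$, which has dimension $\trdeg_KF+\dim\Up_{F/K}$. Both conclusions follow.

In general, take tuples $b$ from $B$ and $c$ from $C$. Let $A'\subseteq A$ be a finitely generated extension of $K$ over which the ideal of $(b,c)$ over $A$ is defined. By transitivity, $A'(b)$ and $A'(c)$ are linearly disjoint over $A'$ in case (1), and algebraically independent over $A'$ in case (2). The triples $(A',A'(b),A'(c))$ form a directed system, and our sequence is the direct limit of their sequences tensored with $F$. This proves (1). For (2), use the cofinal family of triples with $A/A'$ purely transcendental. For these $\Om^F_{A'/K}\to\Om^F_{A/K}$ is injective, so the corresponding map $\mu$ is injective and the finitely generated case applies.
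\end{proof}

We turn to constants. A \emph{differential $p$-basis} of a $\D$-field $B$ is a $p$-basis of $C_B$ over $B^p$. It has $\e(B)$ elements.

\begin{lemma}\label{const}
Let $L/B$ be an extension of $\D$-fields and $X$ a differential $p$-basis of $B$.
\begin{enumerate}
\item $\Up_{L/B}$ is contained in the $L$-span of $\{dc:c\in X\}$.
\item $L/B$ is separable if and only if $X$ is $p$-independent in $L$.
\item Constants of $L$ that are $p$-independent over $C_B$ are $p$-independent over $B$.
\item If $L=BL^p$, then $C_L=C_BL^p$.
\end{enumerate}
\end{lemma}
\begin{proof}
The fields $B$ and $C_L$ are linearly disjoint over $C_B$ \cite[\S II.1]{Ko}. Let $Y$ be a $p$-basis of $B$ over $C_B$, so that $dX\cup dY$ is a basis of $\Om_B$. The $p$-monomials in $Y$ are linearly independent over $C_L$. Hence $dY$ is independent in $\Om_{L/C_L}$, where $dX$ dies. This gives (1) and (2). Linear disjointness also implies that $BL^p$ and $C_L$ are linearly disjoint over $C_BL^p$, which gives (3) and (4).
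\end{proof}

Let $\Ld$ be the language of $\D$-rings and $\Ldd=\Ld\cup\{\s\}$. The language of $T^n_{m,\e}$ consists of $\Ld$, symbols for the $n$ automorphisms, and predicates $Q_l$ for $l\geq1$. The axioms say that $Q_l$ holds exactly of the $p$-independent $l$-tuples of constants. By Lemma~\ref{const}(2), an extension respects the $Q_l$ if and only if it is separable. In a separable extension $\e$ cannot decrease, and if it keeps the same finite value then differential $p$-bases are preserved. It follows that $T^n_{m,\e}$ is inductive.

The following proposition removes unwanted constants. For $\e(K)=0$ the construction is that of \cite[Proposition 2.7]{IL2}. In general we replace $p$-th roots by a Weil restriction.

\begin{proposition}\label{sharp}
Let $F/K$ be a separable extension of $\D$-fields. There is a $\D$-field extension $F^\sharp$ of $F$, separable over $K$ and with $\e(F^\sharp)=\e(K)$, such that every $\D$-automorphism $\s$ of $F$ with $\s(K)=K$ extends to a $\D$-automorphism of $F^\sharp$. If $\e(K)=\infty$, we may and do take $F^\sharp=F$.
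\end{proposition}
\begin{proof}
Assume $\e(K)$ is finite. Let $b$ be a differential $p$-basis of $K$, with $p$-monomials $b^\mu$, and extend it by $c=(c_i)_{i\in I}$ to one of $F$. With differential indeterminates $u_{i\mu}$, put
$$R=F\{u_{i\mu}\}\big/\Big(c_i-\sum_\mu u_{i\mu}^p\,b^\mu:\ i\in I\Big).$$
The ideal is generated by constants, so $R$ is a $\D$-ring. Let $P$ be the polynomial ring over $F$ in all the variables of $F\{u_{i\mu}\}$ except the undifferentiated $u_{i0}$. Then $R$ arises from $P$ by formally adjoining $p$-th roots of the elements $e_i=c_i-\sum_{\mu\neq0}u_{i\mu}^pb^\mu$. Since $(b,c)$ is $p$-independent in $\Frac P$, so is $(b,(e_i)_{i\in I})$. As $R$ is free over $P$, it is therefore a domain, with fraction field $F_1=(\Frac P)(e_i^{1/p}:i\in I)$, and $b$ is $p$-independent in $F_1$. So $F_1/K$ is separable and $C_F\subseteq F_1^p(b)$.

Put $E=F\cdot C_K^{1/p}$, which has $F$-basis $(b^{\mu/p})_\mu$. We have $C_F^{1/p}\cong E[X_i:i\in I]/(X_i^p-c_i)$. For any $\D$-algebra $S$ over $F$, the rule $X_i\mapsto\sum_\mu u_{i\mu}\otimes b^{\mu/p}$ thus gives a natural bijection between $\D$-homomorphisms $R\to S$ over $F$ and $E$-algebra homomorphisms $C_F^{1/p}\to S\otimes_FE$. Hence, up to isomorphism over $F$, the $\D$-ring $R$ does not depend on $(b,c)$. Now $\s$ extends to an isomorphism from $R$ onto the ring built from $(\s b,\s c)$. It therefore extends to an automorphism of $R$, and so of $F_1$.

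Repeat the construction to obtain $F\subseteq F_1\subseteq F_2\subseteq\cdots$. The union $F^\sharp$ has differential $p$-basis $b$, as required.
\end{proof}

Finally, we recall generic freeness, with its usual proof, since our base rings are not noetherian. For a $\D$-ring $R$, let $R[\D]$ be the ring of linear differential operators over $R$.

\begin{lemma}\label{free}
Let $R$ be a $\D$-domain and let $M$ be a finitely generated $R$-algebra or a finitely generated $R[\D]$-module. Then $M[1/f]$ is a free $R[1/f]$-module for some nonzero $f\in R$. In the first case we can also make it a finitely presented $R[1/f]$-algebra.
\end{lemma}
\begin{proof}
As an $R$-module, $M$ is spanned by the monomials in, respectively the derivatives of, its generators. Order these terms by a monomial order, respectively a ranking. Call a term $u$ reducible if $cu$ lies in the $R$-span of the smaller terms for some nonzero $c\in R$. Its multiples, respectively its derivatives, are then reducible with the same $c$. By Dickson's lemma, finitely many such relations account for all reducible terms. After inverting their coefficients $c$, the other terms form a basis and these relations give a presentation.
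\end{proof}

\section{Two finiteness results}

\subsection{On inseparability inside separable extensions}

For maps of $\D$-rings $K\to B\to L$, the rule $\d(l\otimes db)=\d l\otimes db+l\otimes d\,\d b$ makes $\Om^L_{B/K}$ an $L[\D]$-module (see Johnson \cite{Jo}). It is generated by $da$ if $B=K\{a\}$ or $B=K\langle a\rangle$. When $L$ is a field, $L[\D]$ is left noetherian by the Hilbert basis theorem for Ore extensions. So are the skew polynomial rings $L[\tau]$ and $L[\D][\tau]$, for any $\D$-automorphism $\tau$ of $L$.

\begin{proposition}\label{findim}\
\begin{enumerate}
\item Let $L/K$ be a separable extension of $\D$-fields and $a$ a tuple from $L$. Then $\Up_{L/K\langle a\rangle}$ is finite-dimensional.
\item Let $F/K$ be a separable extension of $\D\s$-fields and $a$ a tuple from $F$. Put $B=K\langle\s^ia:i\leq0\rangle$ and $L=B\langle\s a\rangle$. Then $\Up_{L/B}$ is finite-dimensional.
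\end{enumerate}
\end{proposition}
\begin{proof}
(1) Put $B=K\langle a\rangle$. The span $M_0$ of $\{dc:c\in C_B\}$ is a submodule of the noetherian $L[\D]$-module $\Om^L_{B/K}$. It is thus generated by finitely many of the $dc$. These are killed by $\D$, so $M_0$ is finite-dimensional. By Lemma~\ref{const}(1) and \eqref{rel}, $\Up_{L/B}$ embeds in $M_0$.

(2) Let $\tau=\s^{-1}$ act on $M=\Om^F_{B/K}$ by $\tau(f\otimes db)=\tau f\otimes d\tau b$. Then $M$ is an $F[\D][\tau]$-module generated by $da$. The $F$-span $M_0$ of $\{dc:c\in C_B\}$ is a submodule, so it is generated by finitely many $dc$. As all $\tau^jc$ are constants, these elements already generate $M_0$ over $F[\tau]$.

The action of $\tau$ on $M$ is the natural map $\Om^F_{B/K}\to\Om^F_{L/K}$, followed by the semilinear bijection $\Om^F_{L/K}\to\Om^F_{B/K}$ induced by $\tau$. By \eqref{rel} its kernel is $F\otimes_L\Up_{L/B}$, which lies in $M_0$ by Lemma~\ref{const}(1). This kernel is therefore a finitely generated $F[\tau]$-module killed by $\tau$, so it is finite-dimensional over $F$.
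\end{proof}

\subsection{On the structure of differential algebras}

In characteristic zero, a decomposition like the following is due to Tressl \cite{Tr}. In characteristic $p$ its forerunners are Kolchin's work on quasi-separable ideals \cite[\S III.2]{Ko} and \cite[Theorem 3.1]{IL2}. It is important for us that $L/B$ need not be separable.

\begin{theorem}\label{structure}
Let $R\subseteq S=R\{a\}$ be $\D$-domains with fraction fields $B\subseteq L$, and suppose $\Up_{L/B}$ is finite-dimensional. Let $S_r$ be the $R$-algebra generated by the derivatives of $a$ of order at most $r$. There is a nonzero $h\in S$ such that, for all large $r$, the ring $S[1/h]$ is a polynomial ring over $S_r[1/h]$ in some of the derivatives of $a$. If $R=\Fp$, then $S[1/h]$ is moreover finitely presented as a $\D$-ring.
\end{theorem}
\begin{proof}
Fix an orderly ranking of the derivatives of a tuple $x$ of differential indeterminates. Call a derivative $u$ a \emph{$p$-leader} if
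$$u(a)\in BL^p\big(v(a):v<u\big)=L^p[R]\big[v(a):v<u\big].$$
The equality holds because every ring between $L^p$ and $L$ is a field. Let $\mathcal T$ be the set of the remaining derivatives. The family $\mathcal T(a)$ is $p$-independent over $B$.

Since $L^p[R]$ is a $\D$-ring, derivatives of $p$-leaders are $p$-leaders. By Dickson's lemma, all $p$-leaders are derivatives of finitely many of them, say $u_1,\dots,u_k$. Clearing denominators, we find differential polynomials vanishing at $a$ of the form
$$f_j=h^pu_j-\sum_l y_{jl}^p\,q_{jl},\qquad h,y_{jl}\in R\{x\},\quad h(a)\neq0,\quad q_{jl}\in R[v:v<u_j].$$
We also write $h$ for $h(a)$. For any composite $\theta$ of the derivations,
$$\theta f_j=h^p\,\theta u_j-\sum_ly_{jl}^p\,\theta q_{jl},\qquad \theta q_{jl}\in R[v:v<\theta u_j].$$
Let $r_0$ bound the orders of $h$ and of the $y_{jl}$. Induction along the ranking gives
\begin{equation}\label{gen}
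S_s[1/h]=S_r[1/h]\big[v(a):v\in\mathcal T,\ r<\operatorname{ord}v\leq s\big]\qquad(s\geq r\geq r_0).
\end{equation}

Let $L_s=\Frac S_s$ and let $t_s$ be the number of $v\in\mathcal T$ of order at most $s$. The corresponding $d(v(a))$ are independent in $\Om_{L/B}$, hence in $\Om_{L_s/B}$. By Fact~\ref{facts}(3),
$$t_s-\trdeg_BL_s\leq\dim\Up_{L_s/B}\leq\dim\Up_{L/B}.$$
By \eqref{gen} the left side is nondecreasing for $s\geq r_0$, so it is eventually constant. Thus, for large $r$, the $v(a)$ with $v\in\mathcal T$ of order greater than $r$ are algebraically independent over $L_r$. This proves the first assertion.

Suppose $R=\Fp$ and fix such an $r$. Let $P$ be the quotient of $\Fp\{x\}[1/h]$ by the differential ideal generated by the $f_j$ and by finitely many defining relations of $S_r$. The induction proving \eqref{gen} works in $P$, so $P$ is a quotient of the polynomial ring $S_r[1/h][v:v\in\mathcal T,\ \operatorname{ord}v>r]$. The composite from this ring through $P$ to $S[1/h]$ is an isomorphism. Hence $P\cong S[1/h]$.
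\end{proof}

The first assertion remains true if $h$ is replaced by a nonzero multiple.

\begin{corollary}\label{conseq}
Under the hypotheses of Theorem~\ref{structure}:
\begin{enumerate}
\item $S[1/g]$ is flat over $R$ for some nonzero $g\in S$;
\item $L$ is purely transcendental over a finitely generated field extension of $B$;
\item there is a finite subset of $B$ such that $B_0\langle a\rangle$ and $B$ are linearly disjoint over $B_0$, for every $\D$-subfield $B_0\subseteq B$ containing it.
\end{enumerate}
\end{corollary}
\begin{proof}
For (1), apply Lemma~\ref{free} to $S_r[1/h]$. Part (2) is immediate. For (3) we may assume $R=B$. Fix a large $r$, and let $B_0$ contain the coefficients of $h$, of the $y_{jl}$ and $q_{jl}$, and of finitely many defining relations of $S_r$. Then \eqref{gen} also holds over $B_0$, with the same polynomial variables, and $S_r$ is obtained by base change from its analogue over $B_0$. So $B\otimes_{B_0}B_0\{a\}[1/h]\to S[1/h]$ is an isomorphism.
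\end{proof}

\begin{corollary}\label{model}
Let $H=K\langle a\rangle$ be a regular extension of the $\D$-field $K$. There is a finite subset of $K$ such that the following holds for every finitely generated $\D$-subring $k_0\subseteq K$ containing it. The map $K\otimes_{k_0}k_0\{a\}\to H$ is injective. For every nonzero $h_0\in k_0\{a\}$ there are a nonzero multiple $h$ of $h_0$ and a nonzero $f\in k_0$ such that, with $k=k_0[1/f]$ and $U=k\{a\}[1/h]$,
\begin{enumerate}
\item $U$ is flat over $k$;
\item $K'\otimes_kU$ is geometrically integral over $K'$, for every homomorphism from $k$ to a field $K'$;
\item $k$ is a finitely presented $\D$-ring.
\end{enumerate}
\end{corollary}
\begin{proof}
Take the finite set from Corollary~\ref{conseq}(3) and put $K_0=\Frac k_0$. Then $K\otimes_{K_0}K_0\{a\}\cong K\{a\}$. This gives the injectivity, and shows that $K_0\langle a\rangle/K_0$ is regular. Apply Theorem~\ref{structure} to $k_0\subseteq k_0\{a\}$, with $h$ a multiple of $h_0$. By Lemma~\ref{free}, after inverting an element of $k_0$ the algebra $S_r[1/h]$ is free and finitely presented. Its generic fibre is geometrically integral. For a finitely presented morphism, the set of points with geometrically integral fibre is locally constructible \cite[9.7.7]{EGA}. So all fibres are geometrically integral after inverting another element. Both properties pass to the polynomial ring $U$. Finally, Theorem~\ref{structure} over the perfect field $\Fp$ gives (3) after inverting one more element.
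\end{proof}

\section{Transversal kernels and their realisations}

Fix a $\D\s$-field $K$. Given a $\D$-field $H=K\langle a_{-N},\dots,a_N\rangle$, where $N\geq1$ and the $a_i$ are tuples of equal length, we write
$$H_I=K\langle a_i:i\in I\rangle,\qquad\Om_I=\Om^H_{H_I/K},\qquad\Om_{I/j}=\Om^H_{H_I/H_j}\quad(j\in I).$$
Here $I$ is an interval of integers, and the index $j$ stands for $\{j\}$.

\begin{definition}
We call $H$ a \emph{kernel} over $K$ if $\s$ extends to a $\D$-isomorphism $H_{[-N,N-1]}\to H_{[-N+1,N]}$ with $a_i\mapsto a_{i+1}$. The kernel is \emph{transversal} if
\begin{enumerate}
\item[(T1)] $H/K$ is separable;
\item[(T2)] $H_{[-N,N-1]}$ and $H_{[N-1,N]}$ are algebraically independent over $H_{N-1}$;
\item[(T3)] the following natural maps are injective:
$$\Om_0\to\Om_{[-1,0]}\oplus\Om_{[0,N]/N},\qquad\Om_0\to\Om_{[0,1]}\oplus\Om_{[-N,0]/-N}.$$
\end{enumerate}
It is \emph{strongly transversal} if in addition $H/K$ is regular and the fields in (T2) are linearly disjoint over $H_{N-1}$.
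\end{definition}

\begin{example}
Let $H=K(x^{1/p},y^{1/p})$, where the two generators are algebraically independent constants. Put $a_{-1}=(x^{1/p},y^p)$, $a_0=(x,y)$ and $a_1=(x^p,y^{1/p})$. Then $H_{[0,1]}$ is inseparable over both $H_0$ and $H_1$. The kernel of $\Om_0\to\Om_{[-1,0]}$ is spanned by $dx$, which survives in $\Om_{[0,1]/1}$. The same holds for $dy$ in the other direction, so $H$ is transversal.
\end{example}

\begin{theorem}\label{realise}
Every transversal kernel $H$ is a $\D$-subfield of a separable $\D\s$-field extension $F$ of $K$ in which $\s(a_i)=a_{i+1}$ for $-N\leq i<N$. Moreover, $F$ can be chosen so that every tuple from $H_0$ that is $p$-independent over $K$ in $H$ remains so in $F$.
\end{theorem}
\begin{proof}
We first forget the derivations and prolong the kernel generically, as in difference algebra \cite{Co}. Work in a large algebraically closed field and put $A_i=H_i$ for $|i|\leq N$. Write $A_I$ for the compositum of the $A_i$ with $i\in I$. Suppose that, for some $j\geq N$, we have an isomorphism $\s:A_{[-N,j-1]}\to A_{[-N+1,j]}$ taking each $A_i$ onto $A_{i+1}$, and that $A_j$ is algebraically independent from $A_{[-N,j-1]}$ over $A_{j-1}$. For $j=N$ this holds by (T2). Extend $\s$ to $A_{[-N,j]}$ so that $A_{j+1}:=\s(A_j)$ is algebraically independent from $A_{[-N,j]}$ over $A_{[-N+1,j]}$. Applying $\s$ to the hypothesis and using transitivity, we obtain the hypothesis for $j+1$.

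Let $F$ be the inversive closure of the union, and put $A_i=\s^i(A_0)$ for all $i\in\mathbb Z$. These fields generate $F$. For $i\leq j$, the fields $A_{[i,j]}$ and $A_{[j,j+1]}$ are algebraically independent over $A_j$. Put
$$V_i=\Om^F_{A_i/K},\qquad W_i=\Om^F_{A_{[i,i+1]}/K},$$
with natural maps $\alpha:V_i\to W_i$ and $\beta:V_{i+1}\to W_i$. Define $\partial:\bigoplus_iV_i\to\bigoplus_iW_i$ by $(\partial v)_i=\alpha v_i-\beta v_{i+1}$.

\medskip
\noindent{\bf Claim 1.} If $v_{i-1}=0$ and $(\partial v)_l=0$ for $i-1\leq l<i+N$, then $v_i=0$. Likewise, if $v_{i+1}=0$ and $(\partial v)_l=0$ for $i-N\leq l\leq i$, then $v_i=0$. In particular, $\partial$ is injective.

\smallskip
In the first case $v_i$ dies in $W_{i-1}$. Also $v_i,\dots,v_{i+N}$ have the same image in $\Om^F_{A_{[i,i+N]}/K}$, so $v_i$ dies in $\Om^F_{A_{[i,i+N]}/A_{i+N}}$. The first map in (T3), tensored with $F$ and transported by $\s^i$, shows that $v_i=0$. The second case uses the second map. For injectivity, consider the least $i$ with $v_i\neq0$.

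\medskip
\noindent{\bf Claim 2.} For $i<j$, the extension $A_{[i,j]}/K$ is separable and the following sequence is exact:
$$\bigoplus_{i<l<j}V_l\xrightarrow{\ \partial\ }\bigoplus_{i\leq l<j}W_l\longrightarrow\Om^F_{A_{[i,j]}/K}\longrightarrow0.$$

For $j=i+1$ this follows from (T1). To pass from $j$ to $j+1$, we apply Lemma~\ref{MV}(2) to $A_{[i,j]}$ and $A_{[j,j+1]}$ over $A_j$. The field $A_j=\s^j(H_0)$ has the required form by Corollary~\ref{conseq}(2). It remains to check that $\mu$ is injective. Suppose $v_j\in V_j$ dies in $\Om^F_{A_{[i,j]}/K}$ and in $W_j$. By induction, $\beta v_j=\partial v'$ for some $v'$ supported strictly between $i$ and $j$. Then $\partial(v'+v_j)=0$, so $v_j=0$ by Claim 1. This proves Claim 2.

\medskip
Passing to the limit, $F/K$ is separable and $\Om_{F/K}$ is the cokernel of $\partial$.

We now restore the derivations. Let $\d\in\D$. Transporting $\d$ from $H_{[0,1]}$ by $\s^i$ gives a derivation $\d^{(i)}$ of $A_{[i,i+1]}$. As $\s:H_0\to H_1$ is a $\D$-isomorphism, $\d^{(i-1)}$ and $\d^{(i)}$ agree on $A_i$. By separability, $\d|_K$ extends to some derivation $D$ of $F$. The $K$-derivations $\d^{(i)}-D$ are linear forms on the $W_i$, and together they vanish on the image of $\partial$. So they come from a $K$-derivation of $F$. Adding $D$, we obtain a derivation $\d$ of $F$ extending all the $\d^{(i)}$. It agrees with the given derivation on each $H_i$, hence on $H$. The derivations $\s\d\s^{-1}-\d$ and $[\d,\d']$, for $\d,\d'\in\D$, vanish on every $A_i$, hence on $F$. Thus $F$ is a $\D\s$-field.

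For the last assertion it suffices, by Fact~\ref{facts}(1), to show that any $u\in V_0$ dying in $\Om_{F/K}$ already dies in $\Om^F_{H/K}$. Write $\alpha u=\partial v$. Since $(\partial v)_l=0$ for $l<0$, the first part of Claim 1 gives $v_i=0$ for $i\leq-N$. Since $(\partial(v-u))_l=0$ for $l\geq0$, the second part gives $v_i=0$ for $i\geq N$. So $u$ dies in $\Om^F_{A_{[-N,N]}/K}=\Om^F_{H/K}$.
\end{proof}

Conversely, every tuple in a regular extension gives rise to a transversal kernel.

\begin{proposition}\label{extract}
Let $F/K$ be a regular extension of $\D\s$-fields and $b$ a tuple from $F$. There are $s\geq0$ and $N\geq1$ such that, with $a_i=\s^i(b,\s b,\dots,\s^sb)$, the kernel $K\langle a_{-N},\dots,a_N\rangle$ is strongly transversal.
\end{proposition}
\begin{proof}
By Proposition~\ref{findim}(2) and Corollary~\ref{conseq}(3), there is $s$ such that $K\langle\s^{-s}b,\dots,\s b\rangle$ and $K\langle\s^ib:i\leq0\rangle$ are linearly disjoint over $K\langle\s^{-s}b,\dots,b\rangle$. Define the $a_i$ using this $s$, and put $F_I=K\langle a_i:i\in I\rangle$. Applying powers of $\s$, we see that $F_{[j,j+1]}$ and $F_{\leq j}$ are linearly disjoint over $F_j$ for every $j$. This gives the strong form of (T2) for every $N$, and only (T3) remains.

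By transitivity and induction on $j$, the fields $F_{[0,j]}$ and $F_{\leq0}$ are linearly disjoint over $F_0$. Hence so are $F_{\geq0}$ and $F_{\leq0}$. Extending scalars, write $\Om_I=\Om^F_{F_I/K}$, and let
$$Z_i^-=\ker(\Om_i\to\Om_{\leq i}),\qquad Z_i^+=\ker(\Om_i\to\Om_{\geq i}).$$
Lemma~\ref{MV}(1) gives $Z_0^-\cap Z_0^+=0$. Both spaces embed in $\Up_{F/F_0}$, so they are finite-dimensional by Proposition~\ref{findim}(1). Choose $N\geq1$ such that $Z_0^-$ dies in $\Om_{[-N,0]}$ and $Z_0^+$ dies in $\Om_{[0,N]}$.

Let $v\in\Om_0$ lie in the kernel of the first map of (T3). Then $v$ dies in $\Om_{[-1,0]}$, so $v\in Z_0^-$. Also, $v$ has the same image in $\Om_{[0,N]}$ as some $w\in\Om_N$. It follows that $w$ dies in $\Om_{[-1,N]}$, so $w\in Z_N^-$. By the choice of $N$, transported by $\s^N$, the element $w$ dies in $\Om_{[0,N]}$. Hence so does $v$, and $v\in Z_0^-\cap Z_0^+=0$. The argument for the second map is symmetric.
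\end{proof}

\section{On specialisations of kernels}

We now show that the existence of a kernel is guaranteed by a single formula satisfied by the parameters. For a tuple $x$, let $x^{\leq t}$ denote its first $t$ entries. By a \emph{problem} we mean a pair $(\psi,t)$, where $\psi(x,x',z)$ is a quantifier-free $\Ld$-formula that includes conjuncts saying that $x^{\leq t}$ consists of constants. A kernel $H$ over $K$ \emph{satisfies $(\psi,t)$ at} a tuple $c$ from $K$ if $\psi(a_0,a_1,c)$ holds and $a_0^{\leq t}$ is $p$-independent over $K$ in $H$. We allow dummy variables to be appended to $x$ and $x'$.

\begin{theorem}\label{spread}
Suppose a strongly transversal kernel $H$ over $K$ satisfies $(\psi,t)$ at $c$. There is an existential $\Ldd$-formula $\vartheta(z)$ without parameters such that $K\models\vartheta(c)$ and the following holds. Whenever $K'$ is a $\D\s$-field and $K'\models\vartheta(c')$, some transversal kernel over $K'$ satisfies $(\psi,t)$ at $c'$.
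\end{theorem}
\begin{proof}
Put $X=[-N,N-1]$, $Y=[N-1,N]$ and $\bar a=(a_{-N},\dots,a_N)$.

\medskip
\noindent{\bf Step 1: descent to a finitely presented $\D$-ring.}
Applying Corollary~\ref{model} to $H_X$, we get a finitely generated $\D$-ring $k_1\subseteq K$ and a flat $k_1$-algebra
$$P=k_1\{a_i:i\in X\}[1/g]$$
with geometrically integral fibres, such that $K\otimes_{k_1}P\to H$ is injective. Let $k\subseteq K$ be a finitely generated $\D$-ring containing $k_1$, $\s(k_1)$, $c$, and the finite set that Corollary~\ref{model} provides for $H$. Put $R_I=k\{a_i:i\in I\}$ and $G_I=\Frac R_I$. Then $H_I=\Frac(K\otimes_kR_I)$.

We claim that, for a suitable nonzero $h\in k\{\bar a\}$, the ring $U=k\{\bar a\}[1/h]$ has the following properties.
\begin{enumerate}
\item[(a)] The elements $g$ and $\s(g)$ are units of $U$. So is every nonzero value at $(a_0,a_1,c)$ of a differential polynomial $q$ such that $q=0$ is an atomic subformula of $\psi$.
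\item[(b)] $U$ is flat over each $R_I$ and over $R_X\otimes_{R_{N-1}}R_Y$.
\item[(c)] The natural maps
\begin{align*}
\Om^U_{R_0/k}&\to\Om^U_{R_{[-1,0]}/k}\oplus\Om^U_{R_{[0,N]}/R_N},\\
\Om^U_{R_0/k}&\to\Om^U_{R_{[0,1]}/k}\oplus\Om^U_{R_{[-N,0]}/R_{-N}},
\end{align*}
and the map $U^t\to\Om_{U/k}$ given by $da_0^{\leq t}$, are split injections of $U$-modules.
\end{enumerate}
Each property persists when further elements are inverted, so we can arrange them one at a time. Property (a) is clear.

Each $G_I$ is a finitely generated $\D$-field over the perfect field $\Fp$. By Proposition~\ref{findim}(1), Corollary~\ref{conseq}(1) therefore applies to every inclusion $R_I\subseteq R_J$. This gives the first part of (b). For the second part, note that $G_X$ is linearly disjoint from $H_{N-1}$ over $G_{N-1}$, by the choice of $k$. Since $H_X$ is linearly disjoint from $H_Y$ over $H_{N-1}$, the fields $G_X$ and $G_Y$ are linearly disjoint over $G_{N-1}$. Choose nonzero $g_X\in R_X$ and $g_Y\in R_Y$ such that $R_X[1/g_X]$ and $R_Y[1/g_Y]$ are flat over $R_{N-1}$. Their tensor product is torsion-free over $R_{N-1}$, so it embeds in $G_X\otimes_{G_{N-1}}G_Y\subseteq H$. Its image is $k\{\bar a\}[1/g_Xg_Y]$. Once $g_Xg_Y$ divides $h$, the ring $U$ is thus a localisation of $R_X\otimes_{R_{N-1}}R_Y$.

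The first two maps in (c) are homomorphisms of finitely generated $U[\D]$-modules. By Lemma~\ref{free} we may assume that their sources and cokernels are free over $U$. Tensored with $H$, they become the maps of (T3). So they are injective, and they split because their cokernels are free. We may also assume that $\Om_{U/k}$ is free. The differentials $da_0^{\leq t}$ are independent in $H\otimes_U\Om_{U/k}=\Om_{H/K}$, so inverting a nonzero $t\times t$ minor makes the third map split. The claim is proved.

By Corollary~\ref{model}, after replacing $h$ by a multiple and inverting an element of $k$, we may assume in addition that $U$ has geometrically integral fibres over $k$ and that $k$ is finitely presented. This preserves (a)--(c).

\medskip
\noindent{\bf Step 2: the formula.}
Present the $\D$-ring $k$ by a generating tuple $e$ and finitely many relations $f(e)=0$. Let $e_1$ generate the $\D$-ring $k_1$. Choose tuples of differential polynomials over $\Fp$ with $c=\rho(e)$, $e_1=\rho_1(e)$ and $\s(e_1)=\rho_2(e)$. Let $\vartheta(z)$ be
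$$\exists w\ \big(f(w)=0\ \wedge\ z=\rho(w)\ \wedge\ \s(\rho_1(w))=\rho_2(w)\big).$$
Then $K\models\vartheta(c)$. If $K'\models\vartheta(c')$, there is a $\D$-homomorphism $\chi:k\to K'$ such that $\chi(c)=c'$ and $\chi\s=\s\chi$ on $k_1$.

\medskip
\noindent{\bf Step 3: the new kernel.}
Let $H'$ be the fraction field of the $\D$-domain $K'\otimes_kU$, and let $a_i'$ be the image of $a_i$. Then $H'=K'\langle a'_{-N},\dots,a'_N\rangle$ is regular over $K'$, so (T1) holds. By (a), $\psi(a_0',a_1',c')$ holds.

Put $R_I'=K'\otimes_kR_I$ and let $\mathfrak p$ be the kernel of $R_I'\to H'$. By (b), the local homomorphism $(R_I')_{\mathfrak p}\to H'$ is flat, hence faithfully flat, hence injective. Therefore
\begin{equation}\label{loc}
H_I'=(R_I')_{\mathfrak p}\ \text{ is a localisation of }R_I'.
\end{equation}
Differentials commute with base change and localisation. So tensoring (c) with $H'$ shows that (T3) holds for $H'$, and that the first $t$ entries of $a_0'$ are $p$-independent over $K'$.

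By (b) and \eqref{loc}, $H'$ is flat over $H'_X\otimes_{H'_{N-1}}H'_Y$. Choose transcendence bases of the two factors over $H'_{N-1}$. The tensor product is flat over the polynomial ring in their disjoint union, hence so is $H'$. A flat homomorphism from a domain to a field is injective, and (T2) follows.

It remains to see that $H'$ is a kernel. Since $P$ is flat over $k_1$, the ring $k\otimes_{k_1}P$ embeds in $K\otimes_{k_1}P\subseteq H$, so it equals $R_X[1/g]$. Thus $R_X'[1/g]=K'\otimes_{k_1}P$, which is a domain, and by \eqref{loc} its fraction field is $H_X'$. The $\s(k_1)$-algebra $\s(P)$ has the same properties as $P$, because $\s(K)=K$. So in the same way $H'_{[-N+1,N]}=\Frac(K'\otimes_{\s(k_1)}\s(P))$. As $\chi\s=\s\chi$ on $k_1$, the map
$$\s\otimes\s:\ K'\otimes_{k_1}P\longrightarrow K'\otimes_{\s(k_1)}\s(P)$$
is a well-defined $\D$-isomorphism. It extends $\s$ on $K'$ and sends $a_i'$ to $a'_{i+1}$. Passing to fraction fields completes the proof.
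\end{proof}

\section{The model-companion SDCF$_{p,m,\e}$A}

Fix $\e\in\NN\cup\{\infty\}$. A problem $(\psi,t)$ is \emph{admissible} if $t=0$ or $\e=\infty$. Let $c$ be a tuple from a $\D\s$-field $K$. We say that the problem is
\begin{itemize}
\item \emph{solvable over $K$ at $c$} if some separable $\D\s$-extension $F$ of $K$ contains a tuple $a$ such that $\psi(a,\s a,c)$ holds and $a^{\leq t}$ is $p$-independent over $K$ in $F$;
\item \emph{solved in $K$ at $c$} if, for every $p$-independent tuple $w$ of constants of $K$, there is $a$ in $K$ such that $\psi(a,\s a,c)$ holds and $(w,a^{\leq t})$ is $p$-independent.
\end{itemize}

\begin{lemma}\label{problems}
A model $K$ of $T^1_{m,\e}$ is existentially closed if and only if, for all $c$, every admissible problem solvable over $K$ at $c$ is solved in $K$ at $c$.
\end{lemma}
\begin{proof}
($\Rightarrow$) Let $F$ and $a$ witness solvability, and let $w$ be given. Then $F^\sharp$ is a model of $T^1_{m,\e}$ extending $K$. The tuple $(w,a^{\leq t})$ is $p$-independent in $F^\sharp$, since $F^\sharp/K$ is separable and either $t=0$ or $F^\sharp=F$. Now use existential closedness.

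($\Leftarrow$) Let $F\models T^1_{m,\e}$ extend $K$, and let $b$ in $F$ satisfy a conjunction $\phi$ of literals with parameters from $K$. Extend a differential $p$-basis $X$ of $K$ by a set $Y$ to one of $F$. Then $Y$ is $p$-independent over $K$ by Lemma~\ref{const}(3), and it is empty if $\e$ is finite.

A literal $\neg Q_l(e)$ is equivalent to an existential $\Ld$-condition on $e$. For the literals $Q_l(e)$ of $\phi(b)$, choose tuples $w$ from $X$ and $y$ from $Y$, the same for all of them, such that we can write
$$e_i=\sum_\mu u_{i\mu}^p\,(w,y)^\mu\qquad\text{with }u_{i\mu}\in F.$$
Differentiating expresses $de$ in terms of $d(w,y)$, by a matrix of rank $l$ whose entries are polynomials in $u,w,y$. In any $\D$-field in which $(w,y)$ is a $p$-independent tuple of constants, the displayed equations and the nonvanishing of an $l\times l$ minor imply $Q_l(e)$.

Let $a$ list $y$, then $b$, the auxiliary elements just introduced, and enough of their $\s$-transforms. All the above conditions, other than the $p$-independence of $(w,y)$, can be written as one quantifier-free $\Ld$-formula $\psi(a,\s a,c)$ with $c$ from $K$. The problem $(\psi,|y|)$ is admissible and solvable over $K$ at $c$. A solution in $K$, for our $w$, yields a realisation of $\phi$ in $K$.
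\end{proof}

\begin{theorem}\label{comp}
A model $K$ of $T^1_{m,\e}$ is existentially closed if and only if
\begin{enumerate}
\item $K$ is separably closed, and
\item for all $c$, every admissible problem satisfied at $c$ by a transversal kernel over $K$ is solved in $K$ at $c$.
\end{enumerate}
These models form an elementary class. Hence $T^1_{m,\e}$ has a model-companion.
\end{theorem}
\begin{proof}
Suppose $K$ is existentially closed. The derivations extend uniquely to $K^{\rm sep}$, so they commute with any extension of $\s$. Thus (1) follows from Lemma~\ref{problems}, and (2) follows from that lemma and Theorem~\ref{realise}. Conversely, under (1) every separable extension of $K$ is regular. By Proposition~\ref{extract}, every problem solvable over $K$ at $c$ is then satisfied at $c$ by a strongly transversal kernel; note that $p$-independence over $K$ passes from a field to its subfields. So (1) and (2) imply existential closedness, by Lemma~\ref{problems}.

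We now give the axioms. Let $\Sigma$ be the set of triples $(\psi,t,\vartheta)$ such that $(\psi,t)$ is admissible, $\vartheta(z)$ is an existential $\Ldd$-formula, and $(\psi,t)$ is solvable over every $\D\s$-field $K'$ at every $c'$ with $K'\models\vartheta(c')$. Let $T^*$ consist of $T^1_{m,\e}$, the axioms of separably closed fields, and the sentences
$$\forall z\,\forall w\ \Big(\vartheta(z)\wedge Q_l(w)\ \to\ \exists x\,\big(\psi(x,\s x,z)\wedge Q_{l+t}(w,x^{\leq t})\big)\Big)$$
for $(\psi,t,\vartheta)\in\Sigma$ and $l\geq0$, where $Q_0$ is read as true.

Existentially closed models satisfy $T^*$, by (1) and Lemma~\ref{problems}. Conversely, let $K\models T^*$ and let $(\psi,t)$ be admissible and solvable over $K$ at $c$. As above, a strongly transversal kernel satisfies it at $c$. Theorem~\ref{spread} gives $\vartheta$ with $K\models\vartheta(c)$, and $(\psi,t,\vartheta)\in\Sigma$ by Theorem~\ref{realise}. So the problem is solved in $K$ at $c$, and $K$ is existentially closed by Lemma~\ref{problems}. Since $T^1_{m,\e}$ is inductive, $T^*$ is its model-companion.
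\end{proof}

Next we check that $T^*$ has the form $TA$. For related results without an automorphism see \cite{Pi,IL1,Go}.

\begin{proposition}\label{reduct}
The theory $T^0_{m,\e}$ has a model-companion {\rm SDCF}$_{p,m,\e}$, and $T^*$ is {\rm SDCF}$_{p,m,\e}${\rm A}.
\end{proposition}
\begin{proof}
Let $K\models T^*$ and let $L\models T^0_{m,\e}$ extend its reduct. Then $L/K$ is regular. Let $F$ be the fraction field of the tensor product over $K$ of the base changes of $L$ along $\s^i$, for $i\in\mathbb Z$. Shifting the factors makes $F$ a $\D\s$-extension of $K$, and $F$ is separable over $L$. So is $F^\sharp$: for finite $\e$, a differential $p$-basis of $K$ is also one of $L$, and Lemma~\ref{const}(2) applies. As $K$ is existentially closed in $F^\sharp$, its reduct is existentially closed in $L$. Thus reducts of models of $T^*$ are existentially closed models of $T^0_{m,\e}$.

Recall that a model which is existentially closed in an existentially closed model is itself existentially closed. The class of existentially closed models of $T^0_{m,\e}$ is therefore closed under elementary substructures. It is also closed under ultraproducts. Indeed, given members $K_i$, embed $(K_i,\mathrm{id})$ in $M_i\models T^*$. By \L o\'s's theorem, an ultraproduct of the $K_i$ is existentially closed in the reduct of the corresponding ultraproduct of the $M_i$, which is a model of $T^*$. So the class is elementary. The last assertion follows, since the theory of models of SDCF$_{p,m,\e}$ with an automorphism lies between $T^1_{m,\e}$ and $T^*$.
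\end{proof}

\begin{corollary}\label{answers}\
\begin{enumerate}
\item The $\Ldd$-theory of fields of characteristic $p$ with $m$ commuting derivations and a differential endomorphism has a model-companion, namely {\rm DCF}$_{p,m}${\rm A}.
\item {\rm SDCF}$^\ell_{p,\e}${\rm A} exists for every $\e\in\NN\cup\{\infty\}$.
\end{enumerate}
\end{corollary}
\begin{proof}
(1) For $\e=0$ the predicates $Q_l$ are empty and can be dropped. By Proposition~\ref{sharp} with $K=\Fp$, every $\D$-field embeds in a model of $T^0_{m,0}$, so SDCF$_{p,m,0}$ is DCF$_{p,m}$. A $\D$-field with an endomorphism embeds in its inversive closure and then, in the same way, in a model of $T^1_{m,0}$.

(2) Let $m=1$. The models of SDCF$_{p,\e}$ are the differential fields with $\e(K)=\e$ that are $\Ld$-existentially closed in every separable differential extension. Its expansion SDCF$^\ell_{p,\e}$ by the differential $\lambda$-functions is model-complete, and the embeddings are the separable ones \cite{IL1}. By Proposition~\ref{sharp}, every model of SDCF$_{p,1,\e}$ is a model of SDCF$_{p,\e}$. So both theories are model-companions of $T^0_{1,\e}$, and they coincide. Replacing the $Q_l$ by the differential $\lambda$-functions changes neither the definable sets nor the embeddings, so $T^*$ gives the required companion. If for finite $\e$ the language names a differential $p$-basis $b$, add the quantifier-free sentence $Q_\e(b)\wedge\s(b)=b$ to $T^*$.
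\end{proof}

We record one model-theoretic consequence. The first assertion below is known for $m=1$ \cite{IL1} and for $\e=0$ (see \cite{KLM}), and is classical for $m=0$.

\begin{corollary}
The theory {\rm SDCF}$_{p,m,\e}$ is complete and stable. Every completion of {\rm SDCF}$_{p,m,\e}${\rm A} is simple.
\end{corollary}
\begin{proof}
Let $M_1,M_2$ be models, both separable over a $\D$-subfield $L$, where $\e(L)=\e$ if $\e$ is finite. They are separably closed, so we may identify their copies of $L^{\rm sep}$ and form $F=\Frac(M_1\otimes_{L^{\rm sep}}M_2)$. This field is separable over both. If $\e$ is finite, replace it by the field $F^\sharp$ formed over $L$, which is still separable over both by Lemma~\ref{const}(2). Model-completeness now gives $M_1\equiv_LM_2$. Taking $L=\Fp(b)$ with $b$ a differential $p$-basis, or $L=\Fp$ if $\e=\infty$, we obtain completeness.

Let $K\preceq M$ be models and $a\in M$. By Proposition~\ref{findim}(1), there is a chain $K\langle a\rangle=B_0\subseteq B_1\subseteq\cdots$ of finitely generated $\D$-extensions of $K$ in $M$ such that $\Up_{M/B_j}$ dies in $\Om^M_{B_{j+1}}$. Then $M$ is separable over $L=\bigcup_jB_j$. By the first paragraph, the type of $a$ over $K$ is determined by the isomorphism type of $(L,a)$ over $K$. The latter is described by countably many ideals of polynomial rings in finitely many variables over $K$. So there are at most $|K|^{\aleph_0}$ types over $K$, and the theory is stable. Finally, if $T$ is stable and $TA$ exists, then the completions of $TA$ are simple \cite[\S3]{CP}.
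\end{proof}

\section{On several automorphisms}

For $m=\e=0$, the theory $T^n_{m,\e}$ is that of perfect fields with $n$ automorphisms. It is well known to have a model-companion (see, for instance, \cite{BHKK}). The following result therefore completes the proof of Theorem~\ref{main}. The obstruction is the field $K^{p^\infty}=\bigcap_jK^{p^j}$. Obstructions from iterated $p$-th powers were found for other operators in \cite{MS,BHKK}; here we show that two automorphisms suffice to define this field.

\begin{theorem}
Let $n\geq2$. If $(m,\e)\neq(0,0)$, then $T^n_{m,\e}$ has no model-companion. If $m\geq1$, neither does the theory of $\D$-fields of characteristic $p$ with $n$ differential automorphisms, nor that with $n$ differential endomorphisms.
\end{theorem}
\begin{proof}
All these theories are consistent and inductive. Let $K$ be an existentially closed model of one of them. We claim that $K^{p^\infty}$ is defined in $K$ by
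$$\phi(y):\qquad\exists x\ \big(\s_1(x)^p=x\ \wedge\ \s_2(x)=x+y\big).$$
If $x$ witnesses $\phi(b)$, then $x=\s_1^j(x)^{p^j}$ for all $j$. So $x$, $\s_2(x)$ and $b$ lie in $K^{p^\infty}$.

Conversely, let $b\in K^{p^\infty}$. Each $b_j=b^{1/p^j}$ is a $p$-th power in $K$, hence a constant. Let $x$ be transcendental over $K$, put $x_j=x^{1/p^j}$, and let $F=K(x_j:j\geq0)$. Extend the derivations by making every $x_j$ a constant, and put
$$\s_1(x_j)=x_{j+1},\qquad\s_2(x_j)=x_j+b_j,\qquad\s_i(x_j)=x_j\quad(i\geq3).$$
These rules respect $x_{j+1}^p=x_j$. They define endomorphisms of $F$, which are surjective if they are so on $K$. They send the $x_j$ to constants, so they commute with $\D$. The extension $F/K$ is separable and $F=KF^p$, so $\e(F)=\e(K)$ by Lemma~\ref{const}. Thus $F$ is a model extending $K$ in which $\phi(b)$ holds, and $K\models\phi(b)$. This proves the claim.

Next, $K$ is not perfect. This is clear if $\e>0$. If $m\geq1$, adjoin a transcendental $u$ fixed by all the $\s_i$, with $\d_1u=1$ and $\d_ju=0$ for $j>1$. In the case of $T^n_{m,\e}$, pass on to $K(u)^\sharp$. Existential closedness shows that $K$ has a nonconstant element, and this is not a $p$-th power.

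Hence the chain $K^{p^j}$ is strictly decreasing, and the set of formulas
$$\{\neg\phi(y)\}\cup\{\exists v\ v^{p^j}=y:\ j\geq1\}$$
is finitely satisfiable in $K$. It is realised in an elementary extension of $K$, which by the claim is not existentially closed. So the existentially closed models do not form an elementary class, and there is no model-companion.
\end{proof}

\end{document}
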